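\documentclass[12pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[theorem]{Corollary}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\A{{\mathcal A}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}

\title{Exponential Lower Bounds for Ideals and Zero Tests over
Non-Commutative Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that, over every field, \emph{every} non-zero polynomial in the
two-sided ideal generated by the non-commutative $n\times n$ determinant
requires non-commutative circuits with $2^{\Omega(n)}$ product gates. The same
holds for the permanent. There is no assumption on the degree of the polynomial
or on the structure of the circuit, and the bound is optimal up to the constant
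in the exponent.

The same method gives exponential lower bounds for decision problems. Over a free
non-commutative ring, a computation tree that decides whether the determinant,
or the permanent, of its input is zero must perform $2^{\Omega(n)}$
multiplications, even with arbitrary ring constants and free zero tests.

Exponential lower bounds for computing the determinant and the permanent
themselves were recently derived from the Euclidean pricing theorem. The direct
reduction from a member of the ideal to its generator loses a power of the
degree, and the degree may be exponential in the size of the circuit. We
show how to avoid this loss entirely.
\end{abstract}

\section{Introduction}

A lower bound for a polynomial $f$ rules out fast algorithms that evaluate
$f$. It does not rule out fast algorithms that decide whether $f$ is zero. Such
an algorithm only has to compute \emph{some} non-zero polynomial that vanishes
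wherever $f$ does, and it can choose that polynomial to be as convenient as
possible. In particular, the degree can be exponential in the running time. To
rule out these algorithms, one needs a lower bound for an entire ideal, in all
degrees at once.

For non-commutative circuits, the problem of lower bounds for evaluation was
settled in 2026. In April, Raz proved a bound of $\Omega(n^{1.5})$ and showed
that such bounds carry over to computation over free rings~\cite{Raz26a}.
Shastri and Willumsgaard proved a quadratic bound~\cite{SW26}. Following the
super-polynomial bounds for commutative circuits~\cite{Cla26,OAI26}, Raz proved
that the non-commutative determinant and permanent require circuits of size
$2^{\Omega(n)}$~\cite{Raz26b}. In this paper we prove bounds of the same
strength for ideals and for decision problems.

\subsection{Motivation}

In the commutative setting, the passage from a polynomial to its ideal is made
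by factor theorems. Kaltofen showed how to compute a factor of $h$ from a
circuit for $h$, at a cost polynomial in the degree of $h$~\cite{Kal89}.
B\"urgisser removed the dependence on the degree of $h$, at the price of
computing the factor only approximately, and used this to relate decision
complexity to evaluation complexity~\cite{Bur04}.

The non-commutative setting has two additional difficulties. First, a member
of the ideal of $f$ is a sum $\sum_i a_i f b_i$, and need not have $f$ as a
factor. An example is $xf-fx$. Second, the copies of $f$ may be located
exponentially far from both ends of the monomials of $h$. The standard way to
reach them is to substitute matrices that count positions. These matrices have
dimension about $\deg h$, and the size of the circuit grows accordingly. From a
lower bound of $2^{\Omega(n)}$ for $f$, this gives
$$
s\cdot(\deg h)^{O(1)}\;\geq\;2^{\Omega(n)},
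$$
where $s$ is the circuit size of $h$. Since $\deg h$ can be exponential in $s$, the
conclusion is only $s=\Omega(n)$.

\subsection{Our Results}

Let $u$ be the non-commutative determinant or permanent of order $n$, over any
field. We prove that every non-zero polynomial in the two-sided ideal generated
by $u$ requires at least
$$
2^{\,n/8-O(\log n)}
$$
product gates (Theorem~\ref{thm:ideal}). Since $u$ itself can be computed with
$n2^n$ product gates, by dynamic programming over sets of columns, the easiest
member of the ideal has complexity $2^{\Theta(n)}$.

For larger alphabets, we give an explicit polynomial $g$ of degree $n$ in $O(nq)$
variables, such that every non-zero polynomial $h(x,v)$ with $h(x,g(x))=0$
requires $q^{\Omega(n)}$ product gates (Theorem~\ref{thm:graph}). Thus $g$ is
not a root of any non-zero polynomial that has a small circuit.

We apply this to computation trees over the free ring $R=\F\langle Z\rangle$,
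where $|Z|\geq2$. These are the non-uniform version of the machines of Blum, Shub
and Smale~\cite{BSS89}. We prove that deciding whether the determinant, or the
permanent, of a matrix in $R^{n\times n}$ is zero requires $2^{\Omega(n)}$
multiplications (Corollary~\ref{cor:tree}). Over a commutative ring, the
determinant can be tested with polynomially many operations.

We note what is not proved here. We do not obtain a factor theorem, that is, we do not
turn a circuit for a member of the ideal into a small circuit for the
generator. Our models have no division, and we obtain no new bound for
commutative circuits. The proof relies on one external result, the Euclidean
pricing theorem (Theorem~\ref{thm:price}), and is otherwise self-contained.

\subsection{Related Work}

The closest work is~\cite{Raz26b}, which applies the Euclidean pricing theorem
of OpenAI~\cite{OAI26} to non-commutative circuits. As reported there,
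exponential bounds were also obtained, independently and earlier, by Liu and by
Sra. We take from~\cite{Raz26b} the idea of placing the positions of a word on
a circle, as well as Lemma~\ref{lem:star}, which is attributed there
to~\cite{OAI26}. The decomposition of a circuit along balanced intervals, and the
hard polynomial that repeats a word twice, go back to Hrube\v{s}, Wigderson and
Yehudayoff~\cite{HWY11}. The use of coefficient matrices goes back to
Nisan~\cite{Nis91}.

Lower bounds for all members of an ideal were studied for restricted commutative
models by Forbes, Shpilka, Tzameret and Wigderson~\cite{FSTW21} and by Andrews
and Forbes~\cite{AF22}. Non-commutative circuits of exponential degree were
studied, in the context of identity testing, by Arvind, Joglekar, Mukhopadhyay
and Raja~\cite{AJMR19}. We know of no published super-polynomial bound that holds for
general non-commutative circuits and for all members of an explicit ideal with a
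low-degree generator.

Several of our tools are standard. Substituting the transition matrices of an
automaton into a circuit appears in~\cite{AMS10}. Representing an ideal by block
triangular matrices is due to Lewin~\cite{Lew74}. The shift matrices below are
periodic versions of the point modules of Artin, Tate and Van den
Bergh~\cite{ATV90}. The matrix in Corollary~\ref{cor:tree} is Valiant's
cycle-cover construction~\cite{Val79}, with the rows reordered in the spirit
of~\cite{AS18}.

\subsection{Proof Outline}

\subsubsection{Lower Bounds for Ideals}

The pricing theorem assigns a price to a tensor whose legs are placed in the
plane. A $k\times k$ identity matrix, called a wire, costs $\log k$ per unit of
length.

Let $h\neq 0$ be in the ideal of $u$. We substitute into $h$ block triangular
matrices that read each monomial in three stages. A prefix is read by $k\times k$
matrices $P$, the next $n$ letters are recorded, and the remaining suffix is read by
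$k\times k$ matrices $Q$. We choose $P$ with $u(P)=0$, so that the prefix cannot
pass over a copy of $u$. We also scale $P$ so that long prefixes dominate. In the
leading term, the recorded letters are then exactly a copy of $u$.

We have no control over $k$. If we kept one entry of the resulting matrix, we
would lose a power of $k$. Instead we keep the entire matrix. We choose $P$ and
$Q$ to be weighted cyclic shifts, such that a copy of $u$ is found for
\emph{every} pair of starting states. The leading term then consists of a hard
tensor together with two wires of dimension $k$. If both wires have length~1,
they add $2\log k$ to its price.

On the other hand, a circuit with $s$ product gates expresses the matrix as a sum of
a few tensors, each of low rank across some interval of recorded positions. The
rank is at most $s$ if the interval is internal, and at most $sk$ if it touches
one of the two ends. Such a tensor can be assembled at two points that are
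connected by a wire of dimension $s$ or $sk$. In the second case, we put both
points \emph{on the segment that is occupied by the corresponding wire of the
leading term}. The factor $k$ then travels along a route that has to be paid for
anyway. The upper bound on the price contains exactly $2\log k$, and $k$
cancels.

\subsubsection{Lower Bounds for Computation Trees over Rings}

Suppose that a tree decides whether $v=g(x)$. A generic input is rejected.
Hence one of the polynomials that are tested along its path is non-zero, but
becomes zero when $g$ is substituted for $v$. That polynomial is in the ideal of
$v-g$. It remains to write $v-g$ as a determinant and, up to sign, as a permanent.

\section{Preliminaries}

All logarithms are to base~2.

\subsection{Non-Commutative Polynomials and Ideals}

Let $\F$ be a field, let $X$ be a finite set of input variables, and let $Z$
be a disjoint set of variables, possibly empty. Let $\A=\F\langle Z,X\rangle$ be
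the algebra of non-commutative polynomials in all these variables. For $u\in\A$,
the ideal $(u)$ consists of all finite sums $\sum_i a_iub_i$ with $a_i,b_i\in\A$.
The determinant and the permanent are ordered by rows:
$$
{\det}_n=\sum_{\sigma\in S_n}\sgn(\sigma)\,x_{1,\sigma(1)}\cdots x_{n,\sigma(n)},
\qquad
\per_n=\sum_{\sigma\in S_n}x_{1,\sigma(1)}\cdots x_{n,\sigma(n)}.
$$

\subsection{Arithmetic Circuits}

The leaves of a circuit are labeled by input variables or by arbitrary
elements of $\F\langle Z\rangle$. Sum gates compute $\F$-linear combinations,
and product gates multiply two ordered inputs. For $Z=\emptyset$, this is an
ordinary non-commutative circuit. We denote by $L(h)$ the least number of product
gates in a circuit for $h$.

Let $p_1,\ldots,p_s$ be the polynomials computed by the product gates, in
topological order. Let $V_t$ be the $\F$-span of $\F\langle Z\rangle$, $X$ and
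$p_1,\ldots,p_t$. Then $p_t$ is a product of two elements of $V_{t-1}$, and the
output belongs to $V_s$.

\subsection{Computation Trees}

A computation tree over $R=\F\langle Z\rangle$ is a finite rooted tree. A
computation node has one child and produces a value. This value is an input, a
constant from $R$, or the sum, difference or product of two values produced by
its ancestors. A test node has two children, and branches according to whether a
value produced by an ancestor is zero. Every leaf accepts or rejects. The
\emph{cost} of the tree is the largest number of multiplications on a path.

\subsection{Euclidean Prices}

A \emph{placed tensor} is a tensor over $\F$ together with a point of the
Euclidean plane for each of its legs (indices). Several legs may share a point.
We identify placed tensors that differ only by merging legs at the same point, or by
adding legs of dimension~1. A \emph{wire} of dimension $r$ is the tensor
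$\sum_{i=1}^r e_i\otimes e_i$.

\begin{theorem}[\cite{OAI26}, as stated in {\cite[Theorems 1 and 2]{Raz26b}}]
\label{thm:price}
For every field there is a function $H$ on placed tensors, equal to $-\infty$ on
zero tensors and finite and non-negative on all others, such that:
\begin{enumerate}
\item[(H1)] $H(T\otimes T')=H(T)+H(T')$.
\item[(H2)] Applying a linear map to the tensor product of the legs at one point
does not increase $H$.
\item[(H3)] A wire of dimension $r$ with legs at $a,b$ has price $\|a-b\|\log r$.
\item[(H4)] If $T_1,\ldots,T_r$ have the same legs, placed in the same way in the
closed unit disc, then $H(T_1+\cdots+T_r)\leq\max_i H(T_i)+\pi\log r$.
\end{enumerate}
\end{theorem}

In~\cite{Raz26b}, the coefficient of $\log r$ in (H4) is
$\sqrt{2\pi}\,\mathbb E\max_{a\in S}\langle\gamma,a\rangle$, where $S$ is the set of
occupied points and $\gamma$ is a standard Gaussian vector. In the unit disc
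this is at most $\sqrt{2\pi}\,\mathbb E\|\gamma\|=\pi$.

We need two known consequences, and include their proofs.

\begin{lemma}\label{lem:star}
Let leg $j$ of $T$ have dimension $d_j$ and be placed at $a_j$. Suppose that $T$
has rank at most $r$, where $r\geq1$, as a matrix whose rows are indexed by the legs in $I$ and whose
columns are indexed by the other legs. Then for any two points $c,o$,
$$
H(T)\;\leq\;\sum_{j\in I}\|a_j-c\|\log d_j+\sum_{j\notin I}\|a_j-o\|\log d_j+\|c-o\|\log r.
$$
\end{lemma}

\begin{proof}
Take a wire of dimension $d_j$ from $a_j$ to $c$ for every $j\in I$, and from $a_j$
to $o$ for every $j\notin I$. Add a wire of dimension $r$ from $c$ to $o$. By (H1) and
(H3), the price of their tensor product is the right-hand side. Write the
matrix of $T$ as a product of two matrices with inner dimension $r$. Contract the
new wire ends at $c$ with the first matrix, and those at $o$ with the second.
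The result is $T$, so (H2) applies.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\F$ be infinite. Let $T_\tau$ be a tensor, placed in the unit disc, that
depends polynomially on $\tau$ and has leading coefficient $T^*$. If
$H(T_\tau)\leq\kappa$ for all $\tau\in\F$, then $H(T^*)\leq\kappa$.
\end{lemma}

\begin{proof}
Let $e$ be the degree in $\tau$. By interpolation, $(T^*)^{\otimes r}$ is a linear
combination of $er+1$ tensors of the form $T_\tau^{\otimes r}$. Hence
$rH(T^*)\leq r\kappa+\pi\log(er+1)$. Divide by $r$ and let $r\to\infty$.
\end{proof}

\section{Lower Bounds for Ideals}

\subsection{Notation}\label{sec:notation}

Let $n\geq6$ and $m=\lfloor n/2\rfloor-1$. For even $n$ and $q\geq2$, define
\begin{equation}\label{eq:g}
g_{n,q}\;=\;\sum_{b\in\{1,\ldots,q\}^m}
y\;x_{1,b_1}\cdots x_{m,b_m}\;x'_{1,b_1}\cdots x'_{m,b_m}\;y' .
\end{equation}
This polynomial is homogeneous of degree $n$. Let $v$ be one more input variable.

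\subsection{Statement of Theorems~\ref{thm:ideal} and~\ref{thm:graph}}

\begin{theorem}\label{thm:ideal}
Let $\F$ be any field, let $n\geq6$, and let $u$ be $\det_n$ or $\per_n$. Every
non-zero $h\in(u)$ satisfies
$$
L(h)\;\geq\;2^{\,n/8-12}\,/\,n^{19}.
$$
\end{theorem}

\begin{theorem}\label{thm:graph}
Let $\F$ be any field, let $n\geq6$ be even, let $q\geq2$, and let $u=v-g_{n,q}$.
Every non-zero $h\in(u)$ satisfies
$$
L(h)\;\geq\;q^{\,n/8-12}\,/\,n^{19}.
$$
\end{theorem}

We prove the two theorems together, and refer to them as the \emph{matrix case}
and the \emph{graph case}. In the matrix case, put $q=2$. Fix $h$ and a circuit
for $h$ with $s$ product gates. By extending the field, we may assume that $\F$ is
infinite. We may also assume that $Z$ is finite, since only finitely many
variables appear in the circuit and in an expression of $h$ as a member of $(u)$.

\subsection{The Recorded Letters}\label{sec:window}

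We define sets $\Sigma_1,\ldots,\Sigma_n\subseteq X$, each of size at most $q$,
with $\Sigma_1=\{y\}$ and $\Sigma_n=\{y'\}$.

In the graph case, for $1\leq i\leq m$, let
$\Sigma_{i+1}=\{x_{i,1},\ldots,x_{i,q}\}$ and
$\Sigma_{m+i+1}=\{x'_{i,1},\ldots,x'_{i,q}\}$.

In the matrix case, let $y=x_{1,1}$ and $y'=x_{n,n}$. For $2\leq j\leq m+1$, let
$$
\Sigma_j=\{x_{j,j},\,x_{j,j+m}\},\qquad
\Sigma_{j+m}=\{x_{j+m,j+m},\,x_{j+m,j}\}.
$$
If $n$ is odd, let also $\Sigma_{n-1}=\{x_{n-1,n-1}\}$.

In both cases, $u$ has the following property:
\begin{itemize}
\item[$(*)$] A monomial of $u$ that contains $y$ has length $n$, and contains $y$
only as its first letter.
\end{itemize}

Let $G$ be the tensor with legs $2,\ldots,n-1$, where leg $j$ is indexed by $\Sigma_j$,
whose entry at $(w_2,\ldots,w_{n-1})$ is the coefficient of
$yw_2\cdots w_{n-1}y'$ in $u$. For $1\leq j\leq n$, let
$$
\omega_j=\Big(\cos\tfrac{(2j-1)\pi}{n},\;\sin\tfrac{(2j-1)\pi}{n}\Big).
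$$
Place leg $j$ of $G$ at $\omega_j$.

\begin{lemma}\label{lem:G}
$H(G)\geq(n-4)\log q$.
\end{lemma}

\begin{proof}
Up to signs of basis vectors, $G$ is a product of $m$ wires of dimension $q$,
which join leg $j$ to leg $j+m$ for $2\leq j\leq m+1$. In the graph case this is
immediate. In the matrix case, it holds because the permutations that contribute
are exactly the products of some of the disjoint transpositions $(j,\,j+m)$.

Each wire has length $2\sin(\pi m/n)$. Since $2\leq n-2m\leq3$, we have
$\sin(\pi m/n)\geq\cos\frac{3\pi}{2n}\geq1-12/n^2$. Therefore
$H(G)\geq(n-3)(1-12/n^2)\log q$. Finally, $12(n-3)\leq n^2$.
\end{proof}

\subsection{A Normal Form for the Ideal}

In the graph case, call a word \emph{normal} if it does not contain $v$. In the
matrix case, call a word \emph{normal} if it does not contain
$D=x_{1,1}x_{2,2}\cdots x_{n,n}$ as a consecutive subword.

\begin{lemma}\label{lem:normal}
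Every element of $(u)$ is a finite sum $\sum_a a\,u\,b_a$, where $a$ ranges over
normal words and $b_a\in\A$.
\end{lemma}

\begin{proof}
It suffices to rewrite $aub$, where $a$ is a word that is not normal.

In the graph case, write $a=a'va''$ with $a'$ normal. Then
$$aub=a'u(a''ub)+(a'g_{n,q}a'')ub,$$
and we use induction on the number of occurrences of $v$ in $a$.

In the matrix case, order the variables so that the diagonal variables are the
largest. Order words by length, and words of equal length lexicographically. Then
$D$ is the largest monomial of $u$, and its coefficient is~1. If $a=a'Da''$, then
$$aub=a'u(a''ub)-\big(a'(u-D)a''\big)ub.$$
The word $a'$ and all the monomials of $a'(u-D)a''$ are smaller than $a$, so we use
induction on this order.
\end{proof}

Fix such an expression for $h$, omitting the terms with $b_a=0$. Let $A$ be the
largest length of a word $a$ that appears. Let $B$ be the largest degree of $b_a$
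over the words $a$ of length $A$. For a normal word $a$ of length $A$ and a word $w$
of length $B$, let $c_{a,w}$ be the coefficient of $w$ in $b_a$ (zero if $a$ does not appear). Not all the
$c_{a,w}$ are zero.

\subsection{Choosing the Matrices}

Let $k=A+B+n$. A \emph{shift} is a matrix with rows and columns indexed by
$\Z_k$, all of whose non-zero entries are at positions $(i,i+1)$.

\begin{lemma}\label{lem:shifts}
There are assignments $P=(P_x)$ and $Q=(Q_x)$ of $k\times k$ matrices over $\F$ to
the variables in $Z\cup X$, such that:
\begin{enumerate}
\item All the matrices are shifts, except for $P_v$ in the graph case.
\item $u(P)=0$.
\item For all $\alpha,\beta\in\Z_k$,
$$
c(\alpha,\beta)\;:=\;\sum_{a,w}c_{a,w}\cdot a(P)_{\alpha,\alpha+A}\cdot w(Q)_{\beta,\beta+B}\;\neq\;0 .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
We first work over a field of rational functions. Let the entries $(i,i+1)$ of
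the matrices $Q_x$ be independent indeterminates. For a fixed $\beta$, the entries
$w(Q)_{\beta,\beta+B}$ are distinct monomials, as $B<k$.

Using new indeterminates, we will construct $P$ with Properties~1 and~2, such that
for every $\alpha$ the entries $a(P)_{\alpha,\alpha+A}$, over the normal words $a$ of length
$A$, are linearly independent over $\F$. Then each $c(\alpha,\beta)$ is a non-zero
rational function. Since $\F$ is infinite, we can specialize the indeterminates so that
neither these functions nor any denominator vanishes, and the lemma follows.

Write $x^{(i)}$ for the entry $(i,i+1)$ of $P_x$. In the graph case, let the
$x^{(i)}$ be indeterminates for $x\neq v$, and let $P_v=g_{n,q}(P)$. Distinct normal
words of length $A$ give distinct monomials, as required.

In the matrix case, let the $x^{(i)}$ be indeterminates for $x\neq x_{1,1}$. The matrix
$u(P)$ is supported on the positions $(i,i+n)$, and
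$$
u(P)_{i,i+n}\;=\;\sum_{\sigma}\pm\prod_{j=1}^n x_{j,\sigma(j)}^{(i+j-1)}
\;=\;x_{1,1}^{(i)}M_i+N_i ,
$$
where $M_i$ and $N_i$ are non-zero polynomials in the indeterminates. Set
$x_{1,1}^{(i)}=-N_i/M_i$. Then $u(P)=0$.

To prove linear independence, give weight~1 to the indeterminates
$x_{j,j}^{(i)}$ and $x_{j,j+1}^{(i)}$, where $x_{n,n+1}$ means $x_{n,1}$. Give weight~0 to all
the others. The initial form of a polynomial is its part of largest weight. Weights
and initial forms extend to rational functions by taking quotients. The only
permutations with $\sigma(j)\in\{j,j+1\}$ for all $j$ are the identity and the full
cycle. Hence $M_i$ and $N_i$ each have a single monomial of largest weight, and the
initial form of $x_{1,1}^{(i)}$ is
\begin{equation}\label{eq:initial}
\pm\prod_{j=1}^n x_{j,j+1}^{(i+j-1)}\Big/\prod_{j=2}^n x_{j,j}^{(i+j-1)} .
\end{equation}
So the initial form of $a(P)_{\alpha,\alpha+A}$ is, up to sign, a Laurent monomial. It
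suffices to show that these Laurent monomials are distinct, because then the
terms of largest weight in a linear combination cannot cancel.

Consider integer vectors indexed by pairs (variable, element of $\Z_k$). For a word
$a=a_1\cdots a_A$, let $\chi(a)$ be the indicator vector of the pairs
$(a_l,\alpha+l-1)$. For $i\in\Z_k$, let $\rho_i$ be the vector that is $+1$ at the pairs $(x_{j,j},i+j-1)$,
is $-1$ at the pairs $(x_{j,j+1},i+j-1)$, for $1\leq j\leq n$, and is zero elsewhere. The
vectors $\rho_i$ have disjoint supports. By~\eqref{eq:initial}, the exponent vector of the
Laurent monomial of $a$ differs from $\chi(a)$ by an integer combination of the $\rho_i$.

Suppose that two normal words $a,a'$ of length $A$ have the same Laurent monomial. Then
$\chi(a)-\chi(a')=\sum_i\lambda_i\rho_i$ for some integers $\lambda_i$. If
$\lambda_i>0$, then $a$ has the letter $x_{j,j}$ at position $i+j-1$ of $\Z_k$, for every $j$.
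Since $A<k$, these positions are consecutive in $a$. So $a$ contains $D$, a
contradiction. If $\lambda_i<0$, the same argument applies to $a'$. Thus
$\chi(a)=\chi(a')$, and $a=a'$.
\end{proof}

\subsection{Substituting into the Circuit}

Fix $P,Q$ as in Lemma~\ref{lem:shifts}. Fix an integer $K$ that is larger than
$|a|+n+\deg b_a$ for every term of $h$. For $\tau\in\F$, let $P^\tau_x=\tau^KP_x$,
except that in the graph case $P^\tau_v=\tau^{Kn}P_v$. In both cases,
\begin{equation}\label{eq:uP}
u(P^\tau)=\tau^{Kn}u(P)=0 .
\end{equation}

We introduce $n$ groups of commuting indeterminates. Group~1 is a column vector
$\eta=(\eta_\alpha)_{\alpha\in\Z_k}$. For $2\leq j\leq n-1$, group $j$ is
$(\xi_{j,x})_{x\in\Sigma_j}$. Group $n$ is a row vector $\zeta=(\zeta_\beta)_{\beta\in\Z_k}$. A
\emph{form} in a set of groups is a polynomial that is linear in each of these
groups and involves no other group. We identify forms with their coefficient
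tensors. In particular, $G$ is a form $G(\xi)$ in the groups $2,\ldots,n-1$.

Consider block matrices with block indices $0,1,\ldots,n$, where blocks $0$ and
$n$ have size $k$ and the other blocks have size~1. To a variable $x\in Z\cup X$ we assign
the matrix with the following blocks, and with zeros elsewhere:
$$
\begin{array}{lll}
(0,0): & P^\tau_x & \\
(0,1): & \eta & \text{if } x=y\\
(j-1,j): & \xi_{j,x} & \text{if } 2\leq j\leq n-1 \text{ and } x\in\Sigma_j\\
(n-1,n): & \zeta & \text{if } x=y'\\
(n,n): & \tau Q_x. &
\end{array}
$$
For $p\in\A$ and $i\leq j$, let $p[i,j]$ be block $(i,j)$ of the value of $p$ at these
matrices. Its entries are forms in the groups $i+1,\ldots,j$, and
\begin{equation}\label{eq:mult}
(pp')[i,j]=\sum_{l=i}^j p[i,l]\;p'[l,j].
\end{equation}

Let $T_\tau=h[0,n]$. We view it as a tensor with one leg for each of the $n$ groups,
and two \emph{outer} legs for the row and the column of the block. We place the legs as follows.
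\begin{itemize}
\item Leg $j$ is at $\omega_j$, for $2\leq j\leq n-1$. Its dimension is at most $q$.
\item Leg $1$ is at $(0,1)$ and leg $n$ is at $(0,-1)$. Both have dimension $k$.
\item The two outer legs are at the origin $o$. Both have dimension $k$.
\end{itemize}

\subsection{Bounding the Price of the Leading Term}

\begin{lemma}\label{lem:lower}
As a polynomial in $\tau$, the tensor $T_\tau$ is non-zero. Its leading
coefficient $T^*$ satisfies
$$H(T^*)\;\geq\;H(G)+2\log k .$$
\end{lemma}

\begin{proof}
We first compute $u[0,j]$. By~\eqref{eq:uP}, $u[0,0]=0$. Only the letter $y$ leads
out of block~0. By $(*)$, a monomial of $u$ can leave block~0 only at its
first letter, and it then has exactly $n-1$ more letters. Each of them advances by
one block, because the diagonal blocks $1,\ldots,n-1$ of every variable are zero.
Therefore
$$
u[0,j]=0\quad(0\leq j<n),\qquad u[0,n]=G(\xi)\cdot\eta\zeta .
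$$
By~\eqref{eq:mult}, for every normal word $a$ that appears in $h$,
$$
(aub_a)[0,n]\;=\;\tau^{K|a|}\,G(\xi)\cdot a(P)\,\eta\zeta\,b_a(\tau Q)
\;+\;\sum_{i=1}^n a[0,i]\;(ub_a)[i,n].
$$
In the last sum, at most $|a|-1$ letters are read inside block~0. They are letters of
the normal word $a$, so each contributes $\tau^K$. Every other letter contributes
at most one power of $\tau$. By the choice of $K$, the degree of this sum is less than
$K|a|\leq KA$. If $|a|<A$, the degree of the first term is also less than $KA$.

Hence $T_\tau$ has degree at most $KA+B$, and the coefficient of $\tau^{KA+B}$ is
$$
T^*=G(\xi)\sum_{a,w}c_{a,w}\;a(P)\,\eta\zeta\,w(Q).
$$
Here $a(P)$ is a product of $A$ shifts and $w(Q)$ is a product of $B$ shifts. So for
all $\alpha,\beta\in\Z_k$, the entry of $T^*$ in row $\alpha$ and column $\beta+B$ is
$$
c(\alpha,\beta)\cdot\eta_{\alpha+A}\cdot\zeta_\beta\cdot G(\xi).
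$$
All the $c(\alpha,\beta)$ are non-zero, and both outer legs are at the origin. We may
therefore apply at the origin the linear map
$$e_\alpha\otimes e_{\beta+B}\;\mapsto\;c(\alpha,\beta)^{-1}\,e_{\alpha+A}\otimes e_\beta .$$
The result is the tensor product of $G$ and two wires of dimension $k$, which join
the origin to $(0,1)$ and to $(0,-1)$. The lemma follows from (H1)--(H3).
\end{proof}

\subsection{Decomposing the Circuit}

Call an interval $I=\{i+1,\ldots,j\}\subseteq\{1,\ldots,n\}$ \emph{balanced} if
$n/3\leq|I|<2n/3$. A balanced interval contains at most one of $1$ and $n$.

\begin{lemma}\label{lem:decomp}
For every $\tau\in\F$, we can write $T_\tau=\sum_IT_I$, where $I$ ranges over the
balanced intervals, such that the following holds. The rank of $T_I$ between the
legs in $I$ and all the other legs is at most $sk$ if $I$ contains $1$ or $n$, and at
most $s$ otherwise.
\end{lemma}

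\begin{proof}
We claim that if $p\in V_s$ and $j-i\geq n/3$, then $p[i,j]$ is a sum of matrices
\begin{equation}\label{eq:term}
E\cdot p_t[i',j']\cdot E' ,
\end{equation}
where $1\leq t\leq s$, the interval $\{i'+1,\ldots,j'\}\subseteq\{i+1,\ldots,j\}$ is
balanced, the entries of $E$ are forms in the groups $i+1,\ldots,i'$, and the entries of $E'$
are forms in the groups $j'+1,\ldots,j$.

We prove the claim for $p\in V_t$ by induction on $t$. It is preserved by linear combinations.
For $p\in V_0$ we have $p[i,j]=0$. Indeed, $j-i\geq2$, an input variable advances by at
most one block, and elements of $\F\langle Z\rangle$ are block diagonal. Now let
$p=p_t=p'p''$, with $p',p''\in V_{t-1}$. If $j-i<2n/3$, then $p_t[i,j]$ already has the
form~\eqref{eq:term}. Otherwise, in each term $p'[i,l]\,p''[l,j]$ of~\eqref{eq:mult}, either
$l-i\geq n/3$ or $j-l\geq n/3$. Apply the induction hypothesis to that factor, and
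absorb the other factor into $E'$ or $E$. This proves the claim.

Apply the claim to $h[0,n]$, and let $T_I$ be the sum of the terms with interval
$I=\{i'+1,\ldots,j'\}$. Expanding the matrix products gives
$$
T_I=\sum_{t,\mu,\nu}\big(p_t[i',j']\big)_{\mu,\nu}\otimes C_{t,\mu,\nu},
$$
where the first factor is a tensor on the legs in $I$, and $C_{t,\mu,\nu}$ is a tensor on all the
other legs, including the outer ones. The block $p_t[i',j']$ has $k$ entries if $i'=0$ or
$j'=n$, and one entry otherwise.
\end{proof}

In particular $s\geq1$, since $T_\tau$ is not identically zero.

\subsection{Bounding the Price of the Circuit}

\begin{lemma}\label{lem:upper}
For every $\tau\in\F$,
$$
H(T_\tau)\;\leq\;\tfrac{23}{24}\,n\log q\;+\;2\log k\;+\;\tfrac13\log s\;+\;2\pi\log n .
$$
\end{lemma}

\begin{proof}
Fix a balanced interval $I$ and let $\ell=|I|$. We choose a unit vector $e$. If $1\in I$,
let $e=(0,1)$. If $n\in I$, let $e=(0,-1)$. Otherwise, let $e$ be the direction of
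$\sum_{j\in I}\omega_j$. In the first two cases,
$$
\sum_{j\in I}\langle\omega_j,e\rangle=\sum_{j=1}^{\ell}\sin\frac{(2j-1)\pi}{n}
=\frac{\sin^2(\ell\pi/n)}{\sin(\pi/n)} .
$$
In the third case, the sum on the left equals $\sin(\ell\pi/n)/\sin(\pi/n)$. Since $I$ is balanced,
$\sin(\ell\pi/n)\geq\sqrt3/2$. So in all cases the sum is at least $3n/(4\pi)$.

We apply Lemma~\ref{lem:star} to $T_I$, with $c=e/3$ and with $o$ the origin. The outer
legs contribute nothing.

\paragraph{The legs $2,\ldots,n-1$.}
By the inequality $\lambda\leq(1+\lambda^2)/2$,
$$\|\omega_j-c\|\;\leq\;1-\tfrac13\langle\omega_j,e\rangle+\tfrac1{18}.$$
Therefore, summing over all $j\in\{1,\ldots,n\}$,
$$
\sum_{j\in I}\|\omega_j-c\|+\sum_{j\notin I}\|\omega_j\|
\;\leq\;n-\frac{n}{4\pi}+\frac{n}{27}\;\leq\;\frac{23}{24}\,n .
$$
So these legs contribute at most $\frac{23}{24}n\log q$.

\paragraph{The legs $1$ and $n$, and the rank.}
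If $I$ contains neither $1$ nor $n$, each of these two legs contributes $\log k$, and the rank
contributes $\frac13\log s$.

If $I$ contains one of them, that leg is placed at $e$, so it contributes
$\frac23\log k$. The other leg contributes $\log k$, and the rank contributes
$\frac13\log(sk)$. In both situations the total is $2\log k+\frac13\log s$.

\medskip
There are at most $n^2$ balanced intervals, so the lemma follows from (H4).
\end{proof}

\subsection{Analysis}

By Lemma~\ref{lem:limit}, the bound of Lemma~\ref{lem:upper} holds for $T^*$ as well.
Together with Lemmas~\ref{lem:G} and~\ref{lem:lower}, this gives
$$
(n-4)\log q+2\log k\;\leq\;\tfrac{23}{24}\,n\log q+2\log k+\tfrac13\log s+2\pi\log n .
$$
The degree of $h$ enters only through $k$, which cancels. We obtain
$$
\log s\;\geq\;\Big(\frac n8-12\Big)\log q-6\pi\log n .
$$
Since $6\pi<19$, this proves Theorems~\ref{thm:ideal} and~\ref{thm:graph}.\qed

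\section{Lower Bounds for Computation Trees over Rings}

In this section $R=\F\langle Z\rangle$, where $Z$ contains two distinct variables
$z_1,z_2$. We first find elements of $R$ that behave like new variables. A similar
substitution is used in~\cite{Raz26a}.

\begin{lemma}\label{lem:generic}
For every $N$, there is a homomorphism $\theta_N:\A\to R$ that fixes $R$ and
is injective on the polynomials of degree at most $N$.
\end{lemma}

\begin{proof}
Map the $i$-th variable of $X$, for $i\geq1$, to $z_2z_1^{N+i}z_2$. In the image of a word of length
at most $N$, the maximal runs of $z_1$ of length greater than $N$ are exactly those that
come from $X$. The length of such a run identifies its variable. Hence distinct words
of length at most $N$ have distinct images.
\end{proof}

\subsection{From Trees to Ideals}

\begin{theorem}\label{thm:tree}
Let $v\in X$ and $g\in\F\langle X\setminus\{v\}\rangle$. Suppose that a computation
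tree over $R$, of cost $s$, accepts exactly those inputs in $R^X$ that satisfy $v=g$. Then
there is a non-zero $h\in(v-g)$ with $L(h)\leq s$.
\end{theorem}

\begin{proof}
Run the tree formally, with values in $\A$. At each test, take the zero branch
if and only if the tested value is the zero polynomial. Let $h_1,\ldots,h_r$ be the
non-zero polynomials that are tested on the resulting path. Each satisfies
$L(h_i)\leq s$. Every input in $R^X$ at which no $h_i$ vanishes follows this path.

For large $N$, the input $(\theta_N(x))_{x\in X}$ follows the path and does not satisfy
$v=g$. So the path rejects.

Let $\psi:\A\to\A$ substitute $g$ for $v$ and fix the other variables. Suppose that
$\psi(h_i)\neq0$ for all $i$. Then for large $N$, the input $(\theta_N(\psi(x)))_{x\in X}$
also follows the path. This input satisfies $v=g$, a contradiction. Hence $\psi(h_i)=0$
for some $i$. Every $p\in\A$ is congruent to $\psi(p)$ modulo $(v-g)$, so
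$h_i\in(v-g)$.
\end{proof}

\begin{corollary}\label{cor:tree}
Let $\F$ be any field and let $R=\F\langle Z\rangle$, where $|Z|\geq2$. Every
computation tree over $R$ that decides whether the determinant of a matrix in
$R^{n\times n}$ is zero has cost at least $2^{\,n/16-O(\log n)}$. The same holds for the
permanent.
\end{corollary}

\begin{proof}
We may assume that $n\geq10$. Let $r=\lfloor(n-2)/4\rfloor$ and let $g=g_{2r+2,\,2}$, as
in~\eqref{eq:g}. We define a directed graph with vertices $\mathsf{s}$, $\mathsf{t}$, and
$\mathsf{p}_{i,b},\mathsf{p}'_{i,b}$ for $1\leq i\leq r$ and $b\in\{1,2\}$. Its labeled edges, for all
$b,b'\in\{1,2\}$, are
$$
\mathsf{s}\xrightarrow{\;y\;}\mathsf{p}_{1,b},\qquad
\mathsf{p}_{i,b}\xrightarrow{\;x_{i,b}\;}\mathsf{p}'_{i,b},\qquad
\mathsf{p}'_{i,b}\xrightarrow{\;x'_{i,b}\;}\mathsf{p}_{i+1,b'}\;\;(i<r),
$$
$$
\mathsf{p}'_{r,b}\xrightarrow{\;x'_{r,b}\;}\mathsf{t},\qquad
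\mathsf{t}\xrightarrow{\;y'\;}\mathsf{s}.
$$
Add isolated vertices to bring their number to $n$. Put a loop labeled $1$ at every
vertex other than $\mathsf{s}$. Put a loop at $\mathsf{s}$, labeled $v$ for the determinant and $-v$
for the permanent. Order the vertices as follows: first $\mathsf{s}$, then the $\mathsf{p}_{i,b}$ by increasing $i$,
then the $\mathsf{p}'_{i,b}$ by increasing $i$, then $\mathsf{t}$, and then the added vertices.

Every cycle that is not a loop passes through $\mathsf{s}$, has length $2r+2$, and is
specified by a string in $\{1,2\}^r$. So a cycle cover consists either of loops only,
or of one such cycle together with loops. In the second case its sign is $-1$, and its
labels, multiplied in the order of the rows, give the corresponding monomial of $g$.
Thus the determinant of the adjacency matrix is $v-g$, or, with the other choice of loop, its
permanent is $g-v$.

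Feeding this matrix to the given tree yields a tree of the same cost that decides
whether $v=g$. The degree of $g$ is $2r+2\geq(n-1)/2$. The bound follows from
Theorems~\ref{thm:tree} and~\ref{thm:graph}.
\end{proof}

\end{document}
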